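\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sflow}{\textup{sf}}
\newcommand{\tr}{\textup{tr}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\Ch}{\textup{Ch}}
\newcommand{\CS}{\textup{CS}}
\newcommand{\vol}{\textup{vol}}
\newcommand{\ran}{\textup{ran}\,}
\newcommand{\sgn}{\textup{sign}}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spectral flow for the free gauge field]{Spectral Flow and the Eta Invariant for the Gaussian Free Gauge Field on Three Dimensional Manifolds}
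\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the Dirac operator coupled to the nonabelian Gaussian free field on any closed spin $3$-manifold. No counterterm is needed, and the operator is gauge covariant. Its spectral flow is a random integer with moments of all orders, and it obeys Getzler's formula under gauge transformations. The eta invariant and the Chern--Simons functional both diverge, and no measurable renormalization of them exists, even modulo integers.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this article is to carry odd index theory from smooth connections to the distributional connections of three dimensional quantum gauge theory.

Let $M$ be a closed connected Riemannian spin $3$-manifold, and let $G\subset U(N)$ be a nontrivial compact connected group with Lie algebra $\fg$. For a smooth $\fg$-valued $1$-form $A$, let $D_A=D+c(A)$ be the twisted Dirac operator, and let $n(A)$ be the spectral flow of $(D_{uA})_{0\le u\le1}$. The formulas of Atiyah--Patodi--Singer \cite{APS} and of Getzler \cite{G} read
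\begin{align}
n(A)&=\xi(D_A)-\xi(D)+\CS(A),\label{eq:aps}\\
n(A^g)&=n(A)+\int_M\Ch(g).\label{eq:getzler}
\end{align}
Here $\xi$ is the reduced eta invariant, $\CS$ is the Chern--Simons functional, and $A^g$ is the gauge transform of $A$ by $g:M\to G$. Xie \cite{X} extended \eqref{eq:getzler} to odd dimensional manifolds with boundary. His proof, like the even dimensional ones of Getzler \cite{G2} and Wu \cite{W}, uses the Chern character that Jaffe, Lesniewski and Osterwalder introduced for quantum field theory \cite{JLO}.

In physics, $n(A)$ counts the fermions that the gauge field creates through the chiral anomaly. The fields for which one wants this count are not smooth. At small scales they are modelled by the Gaussian free field $\Psi$, the random $1$-form with covariance $(1+\Delta)^{-1}$. It has regularity just below $-1/2$, a full derivative less than the regularity $H^{1/2}$ that $\CS$ requires. Even the operator $D+c(\Psi)$ has no classical meaning (Remark \ref{rem:sharp}). We determine which terms of \eqref{eq:aps} and \eqref{eq:getzler} survive. Put $P_\eps=e^{-\eps\Delta}$.

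\begin{theorem*}
As $\eps\to0$, the following hold.
\begin{enumerate}[\upshape(1)]
\item Almost surely, $D_{P_\eps\Psi}$ converges in the norm resolvent sense to a self-adjoint operator $D_\Psi$ with compact resolvent. For every $g\in C^1(M,G)$, $D_{P_\eps(\Psi^g)}$ converges to $g^{-1}D_\Psi g$.
\item Assume that $D$ is invertible. Then $n(P_\eps\Psi)$ converges, almost surely and in every $L^p$ with $p<\infty$, to an integer $n(\Psi)$. Almost surely, for every smooth $g$,
\[ \lim_{\eps\to0}n\big(P_\eps(\Psi^g)\big)=n(\Psi)+\int_M\Ch(g). \]
If $G\supset SU(2)$ in its standard representation, then $n(\Psi)$ takes every integer value with positive probability.
\item The variable $\eps^{1/4}\big(\xi(D_{P_\eps\Psi})-\E\,\xi(D_{P_\eps\Psi})\big)$ converges in law to a centered Gaussian of variance $\dim G\cdot\vol(M)/(128\,\pi^{11/2})$.
\item Assume that $D$ is invertible. For smooth $B$, the difference $\xi(D_{P_\eps\Psi+B})-\xi(D_{P_\eps\Psi})$ converges in probability to a limit $\rho(B,\Psi)$. There is no measurable $U(1)$-valued function $F$ such that, for each smooth $B$, $F(\Psi+B)=e^{2\pi i\rho(B,\Psi)}F(\Psi)$ almost surely.
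\end{enumerate}
\end{theorem*}

Thus the integer in \eqref{eq:aps} survives, while the two real terms diverge separately and cannot be repaired. If $M$ bounds a spin $4$-manifold, the Atiyah--Patodi--Singer index of a connection extending $P_\eps\Psi$ differs from that of the trivial connection by $\pm n(P_\eps\Psi)$. So under the assumption in (2), this index also stabilizes.

The full result, Theorem \ref{thm:main}, lets $\Psi$ evolve by the stochastic heat equation. It also allows the addition of an arbitrary process of regularity better than $-1/2$, which may depend on $\Psi$. By power counting, this is the form taken by solutions of the stochastic Yang--Mills equation, which were constructed on the torus by Chandra, Chevyrev, Hairer and Shen \cite{CCHS}; see also \cite{Che}. In \cite{CCHS} and \cite{CC}, gauge invariant observables are defined by first smoothing the field with the Yang--Mills flow. The eigenvalues of $D_\Psi$ involve no smoothing scale. Their flow gives a cutoff independent Chern--Simons number, whose ultraviolet problems are discussed for lattice fields in \cite{MT}. We do not construct the interacting Yang--Mills measure, and we do not treat manifolds with boundary.

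The proof starts from a block Gaussian elimination along the dyadic spectral subspaces of $D$:
\[ D_A=(1+X)^*D\,(1+X)+V^0-\sum_{j\geq1}W_j. \]
The operators $X$ and $V^0$ are linear in $A$ and make sense for rough $A$. The operator $W_j$ is quadratic in $A$. It describes an excursion to frequency $2^j$ and back, and for the free field its natural size is $1$. We show that it actually decays exponentially in $j$. Its fluctuation is small by averaging. Its mean is small because the positive and negative spectrum of $D$ obey the same local Weyl law, and this is why there is no counterterm. The same factorization bounds the spectral flow by the dimension of a low frequency subspace.

The substitution $\psi\mapsto(1+X)\psi$ is an operator form of the paracontrolled ansatz of Gubinelli, Imkeller and Perkowski \cite{GIP}. That ansatz was used to construct the Anderson Hamiltonian in \cite{AC}; see \cite{BDM} for surfaces. The closest earlier results known to us are the renormalized magnetic Laplacian with white noise field in dimension two \cite{MM}, Dirac operators with white noise potential in dimension one \cite{DL}, and the spectral flow of three dimensional Dirac operators with fields concentrated on links \cite{PSS}.

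The article is organized as follows. Section \ref{sec:pre} collects notation and standard facts. Section \ref{sec:dirac} constructs Dirac operators for a class of distributional connections. The main theorem is stated in Section \ref{sec:main} and reduced there to the results of Sections \ref{sec:sf} and \ref{sec:small}. Parts (3) and (4) above are proved in Section \ref{sec:eta}.

\section{Preliminaries}\label{sec:pre}
We write $x\lesssim y$ when $x\le Cy$ with $C$ depending only on $M$, $G$ and the fixed parameters. The inner product on $\fg$ is $-\tr(YY')$.

\subsection{Dirac Operators}
Let $S$ be the spinor bundle and $D$ the Dirac operator on $S\otimes\mathbb C^N$. Clifford multiplication $c(A)$ by a $\fg$-valued $1$-form is self-adjoint. With $A^g=g^{-1}Ag+g^{-1}dg$ we have $D_{A^g}=g^{-1}D_Ag$.

Let $\Pi_0$ be the spectral projection of $|D|$ onto $[0,1)$, and let $\Pi_j$, $j\ge1$, be the one onto $[2^{j-1},2^j)$. The symbols $\Pi_{<j}$, $\Pi_{\le j}$, $\Pi_{>j}$ denote the obvious sums. The rank of $\Pi_{\le j}$ is $\lesssim2^{3j}$. We norm the Sobolev space $H^s$ of spinors by $\|\psi\|_s^2=\sum_j4^{js}\|\Pi_j\psi\|^2$. For $j\geq 1$ we put $K_j=D^{-1}\Pi_j$, so that $\|K_j\|\le2^{1-j}$.

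Let $(u_\lambda)$ be an orthonormal eigenbasis of the Dirac operator on $S$, indexed by the eigenvalues with multiplicity. The bundle $S$ is trivial and the principal symbol has the simple eigenvalues $\pm|\zeta|$. The local Weyl law for first order systems \cite{CDV} therefore gives, for both signs and uniformly in $x$,
\begin{equation}\label{eq:weyl}
\sum_{0<\pm\lambda\le\Lambda}|u_\lambda(x)|^2=\frac{\Lambda^3}{6\pi^2}+O(\Lambda^2).
\end{equation}

\subsection{Spectral Flow}
Spectral flow is defined for paths of self-adjoint Fredholm operators that are continuous in the norm resolvent sense \cite{BLP}. It is additive, invariant under homotopies with fixed endpoints, and zero on paths of invertible operators. We count a zero eigenvalue as nonnegative, and set $\xi=(\eta+\dim\ker)/2$ and
\[ \CS(A)=\frac1{8\pi^2}\int_M\tr\Big(A\wedge dA+\frac23A^3\Big),\qquad \int_M\Ch(g)=-\frac1{24\pi^2}\int_M\tr\,(g^{-1}dg)^3. \]
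We orient $M$ so that \eqref{eq:aps} and \eqref{eq:getzler} hold with the signs displayed.

\subsection{Distributional Connections}
Let $\Delta$ be the Hodge Laplacian on $\fg$-valued $1$-forms and $P_t=e^{-t\Delta}$. For $0<t\le1$, the operators $P_t$, $t^{1/2}\nabla P_t$ and $t^{1/2}P_t\nabla^*$ are uniformly bounded on $L^\infty$. For $0<a<1$, let $\cC^{-a}$ be the completion of the smooth forms in the norm
\[ \|A\|_{-a}=\sup_{0<t\le1}t^{a/2}\|P_tA\|_\infty. \]
This space is separable, and $P_t$ is a strongly continuous semigroup on it.

\begin{lemma}\label{lem:block}
$\|\Pi_{\le j}\,c(A)\,\Pi_{\le j}\|\lesssim2^{aj}\|A\|_{-a}$.
\end{lemma}
\begin{proof}
Let $\phi,\psi\in\ran\Pi_{\le j}$ be unit vectors. Then $\langle\phi,c(A)\psi\rangle$ is the pairing of $A$ with a form $\omega$ that is pointwise sesquilinear in $\phi,\psi$. By the Leibniz rule, $\|\omega\|_{L^1}\lesssim1$ and $\|\Delta\omega\|_{L^1}\lesssim4^j$. Write $A=P_tA+\int_0^t\Delta P_sA\,ds$ with $t=4^{-j}$. The pairing is
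\[ \lesssim\Big(t^{-a/2}+4^j\int_0^ts^{-a/2}ds\Big)\|A\|_{-a}\lesssim 2^{aj}\|A\|_{-a}.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:gauge}
For $g\in C^1(M,G)$, the map $A\mapsto A^g$ extends continuously to $\cC^{-a}$, and $\|P_\eps(A^g)-(P_\eps A)^g\|_\infty\to0$ as $\eps\to0$.
\end{lemma}
\begin{proof}
For smooth $f:M\to\textup{End}\,\fg$, the Weitzenb\"ock formula gives $[\Delta,f]\omega=\nabla^*(df\otimes\omega)-\nabla_{\textup{grad}f}\,\omega$. By Duhamel's formula, for smooth $A$,
\begin{align*}
\|P_\eps(fA)-fP_\eps A\|_\infty&\lesssim\|f\|_{C^1}\|A\|_{-a}\int_0^\eps\big((\eps-s)^{-1/2}s^{-a/2}+s^{-(1+a)/2}\big)ds\\
&\lesssim\eps^{(1-a)/2}\|f\|_{C^1}\|A\|_{-a}.
\end{align*}
Hence the product extends to $C^1\times\cC^{-a}$, with the same estimate. Take $f=\textup{Ad}_{g^{-1}}$, and note that $P_\eps(g^{-1}dg)\to g^{-1}dg$ uniformly.
\end{proof}

\subsection{The Gaussian Free Field}
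Let $(\omega_\nu)$ be a real orthonormal eigenbasis of $\Delta$, with eigenvalues $\mu_\nu$. Let $Z_\nu$ be independent centered Gaussian processes with covariance $e^{-(1+\mu_\nu)|\tau-\tau'|}$. Then
\[ \Psi(\tau)=\sum_\nu(1+\mu_\nu)^{-1/2}Z_\nu(\tau)\,\omega_\nu \]
is the stationary solution of the massive stochastic heat equation. At each time it is a Gaussian free field, and we write $\Psi$ for $\Psi(0)$. Fix $T>0$. We use the following standard facts; see \cite{J} for the last two.
\begin{enumerate}[(a)]
\item For every $a\in(1/2,1)$, the path $\Psi(\tau)$ is continuous in $\cC^{-a}$, and $\sup_{\tau\le T}\|\Psi(\tau)\|_{-a}$ has all moments. This follows from Kolmogorov's criterion and the heat kernel bound $\E|P_t(\Psi(\tau)-\Psi(\tau'))(x)|^2\lesssim t^{-1/2-\gamma}|\tau-\tau'|^\gamma$, $0\le\gamma\le1$.
\item Translation by a smooth form preserves the null sets of the law of $\Psi$.
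\item All $L^p$ norms, $2\le p<\infty$, are equivalent on Gaussian polynomials of degree at most two.
\end{enumerate}

\section{Dirac Operators of Rough Connections}\label{sec:dirac}
This section is deterministic. Fix exponents
\[ 0<b<\tfrac12<a<\tfrac23,\qquad a+b<1. \]
For an operator $U:H^{1/3}\to H^{-1/3}$, we denote its norm by $|U|$.

\subsection{The Factorization}
For $A\in\cC^{-a}$, define
\[ X=\sum_{j\ge1}K_j\,c(A)\,\Pi_{<j},\qquad V^0=\sum_{j\ge0}\Pi_j\,c(A)\,\Pi_j,\qquad W_j(A)=\Pi_{<j}\,c(A)K_j\,c(A)\,\Pi_{<j}. \]
By Lemma \ref{lem:block},
\begin{equation}\label{eq:X}
\|K_j\,c(A)\,\Pi_{<j}\|_{L^2\to H^{1/3}}\lesssim2^{-(2/3-a)j}\|A\|_{-a},\qquad|V^0|\lesssim\|A\|_{-a}.
\end{equation}
So $X$ is compact on $L^2$ and on $H^{1/3}$. The operator $1+X$ is injective: if $\Pi_j\psi$ is the lowest nonzero component of $\psi$, then $\Pi_j(1+X)\psi=\Pi_j\psi$. Hence
\[ \Gamma=(1+X)^{-1} \]
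is bounded on both spaces, and it depends continuously on $A\in\cC^{-a}$ in operator norm. If $A$ is smooth, then $X:L^2\to H^{1/2}$ is compact, so $1+X$ is also invertible on $H^{1/2}$.

\begin{definition}
Let $\cA$ be the set of $A\in\cC^{-a}$ with $\sum_j|W_j(A)|<\infty$, endowed with the separable metric
\[ d(A,A')=\|A-A'\|_{-a}+\sum_{j\geq1}|W_j(A)-W_j(A')|. \]
For $A\in\cA$, put $U=V^0-\sum_jW_j(A)$. We call $A\in\cA$ \emph{admissible} if $P_\eps A\to A$ in $\cA$.
\end{definition}

\begin{lemma}\label{lem:shift}
The maps $(u,A)\mapsto uA$ and $(A,B)\mapsto A+B$ are continuous from $\mathbb R\times\cA$ and $\cA\times\cC^{-b}$ to $\cA$. In particular, $A+B$ is admissible if $A$ is.
\end{lemma}
\begin{proof}
We have $W_j(uA)=u^2W_j(A)$. The difference $W_j(A+B)-W_j(A)$ is a sum of three terms, bilinear in $(A,B)$ or in $(B,B)$. By Lemma \ref{lem:block}, their $L^2$ operator norms are $\lesssim2^{(a+b-1)j}\|A\|_{-a}\|B\|_{-b}$ or $\lesssim2^{(2b-1)j}\|B\|_{-b}^2$. Both bounds are summable in $j$.
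\end{proof}

\begin{lemma}\label{lem:fact}
For smooth $A$, as forms on $H^{1/2}$,
\begin{equation}\label{eq:fact}
D_A=(1+X)^*D\,(1+X)+U.
\end{equation}
\end{lemma}
\begin{proof}
We have $DX=\sum_j\Pi_j\,c(A)\,\Pi_{<j}$, so $c(A)=DX+X^*D+V^0$. The summands of $X$ have orthogonal $D$-invariant ranges $\ran\Pi_j$, so $X^*DX=\sum_jW_j(A)$.
\end{proof}

\subsection{The Resolvent}
Let $\mathcal L^p$ denote the Schatten ideal.

\begin{proposition}\label{prop:dirac}
The assignment $A\mapsto D_A$ extends from smooth forms to a map from $\cA$ to self-adjoint operators, such that $A\mapsto(D_A-i)^{-1}$ is continuous from $\cA$ to $\mathcal L^p$ for every $p>3$. If $A$ is admissible and $B$ is smooth, then $D_{A+B}=D_A+c(B)$.
\end{proposition}
\begin{proof}
For $A\in\cA$ and $z\notin\mathbb R$, consider
\[ Q(z)=D+\Gamma^*(U-z)\Gamma:\ H^{1/2}\to H^{-1/2}. \]
The second term is bounded from $H^{1/3}$ to $H^{-1/3}$, so it is compact from $H^{1/2}$ to $H^{-1/2}$. Thus $Q(z)$ is Fredholm of index zero. Since $\textup{Im}\langle\phi,Q(z)\phi\rangle=-\textup{Im}\,z\,\|\Gamma\phi\|^2$, it is injective and therefore invertible. Define
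\[ R(z)=\Gamma\,Q(z)^{-1}\Gamma^*:\ L^2\to L^2. \]
This operator is injective, and $R(z)^*=R(\bar z)$. From $Q(w)-Q(z)=(z-w)\Gamma^*\Gamma$ we get $R(z)-R(w)=(z-w)R(z)R(w)$. So $R(z)$ is the resolvent of a self-adjoint operator, which we call $D_A$. For smooth $A$, Lemma \ref{lem:fact} gives $Q(z)=\Gamma^*(D+c(A)-z)\Gamma$, and we recover the usual operator.

The operators $\Gamma$ and $Q(i)^{-1}$ depend norm continuously on $A\in\cA$. The inclusions $L^2\subset H^{-1/2}$ and $H^{1/2}\subset L^2$ lie in $\mathcal L^{2p}$ for $p>3$. This gives the continuity in $\mathcal L^p$. The last assertion follows by letting $\eps\to0$ in $D_{P_\eps A+B}=D_{P_\eps A}+c(B)$, using Lemma \ref{lem:shift}.
\end{proof}

We can now define $n(A)=\sflow(D_{uA})_{0\le u\le1}$ for every $A\in\cA$. If $A(\tau)$ is a continuous path in $\cA$, the homotopy $(u,\tau)\mapsto D_{uA(\tau)}$ shows that
\begin{equation}\label{eq:path}
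\sflow(D_{A(\tau)})_{0\le\tau\le T}=n(A(T))-n(A(0)).
\end{equation}
By the same kind of homotopy argument, $n$ is locally constant on the open subset of $\cA$ where $D_A$ is invertible.

\begin{remark}\label{rem:sharp}
The terms $W_j$ cannot be dropped from the metric. On the flat torus $(\mathbb R/2\pi\mathbb Z)^3$ with periodic spinors and $G=U(1)$, take $A_m$ with
\[ c(A_m)=(m/2)^{1/2}(\sigma_1\cos mz+\sigma_2\sin mz), \]
where the $\sigma_k$ are the Pauli matrices. Then $A_m\to0$ in $\cC^{-a}$ for every $a>1/2$. Conjugation by $e^{imz\sigma_3/2}$ shows that $D_{A_m}$ has the eigenvalue $(m^2/4+m/2)^{1/2}-m/2$. This tends to $1/2$, which is not an eigenvalue of $D$.
\end{remark}

\section{Odd Index Theorem for the Free Field}\label{sec:main}
The following theorem contains parts (1) and (2) of the theorem in the introduction.

\begin{theorem}\label{thm:main}
Let $0<b<1/2$, and let $(B(\tau))_{0\le\tau\le T}$ be any random continuous path in $\cC^{-b}$, not necessarily independent of the free field. Put $A(\tau)=\Psi(\tau)+B(\tau)$. Almost surely, the following hold for all $\tau\in[0,T]$.
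\begin{enumerate}[\upshape(i)]
\item The form $A(\tau)$ is admissible. For $p>3$, the resolvent of $D_{P_\eps A(\tau)}$ converges in $\mathcal L^p$ to that of $D_{A(\tau)}$, uniformly in $\tau$. The path $D_{A(\tau)}$ is norm resolvent continuous, and its spectral flow is given by \eqref{eq:path}.
\item For every $g\in C^1(M,G)$, $D_{P_\eps(A(\tau)^g)}\to g^{-1}D_{A(\tau)}g$ in the norm resolvent sense.
\item If $D_{A(\tau)}$ is invertible and $g$ is smooth, then for all sufficiently small $\eps$
\[ n\big(P_\eps(A(\tau)^g)\big)=n(A(\tau))+\int_M\Ch(g). \]
\end{enumerate}
Moreover, $\sup_{0<\eps\le1,\ \tau\le T}|n(P_\eps\Psi(\tau))|$ has moments of all orders. If $D$ is invertible, then $D_\Psi$ is almost surely invertible. For each smooth $A_0$ with $D_{A_0}$ invertible, $n(\Psi)=n(A_0)$ with positive probability.
\end{theorem}
\begin{proof}
Choose $a$ as in Section \ref{sec:dirac}. Proposition \ref{prop:small} below shows that $(\eps,\tau)\mapsto P_\eps\Psi(\tau)$ is almost surely continuous from $[0,1]\times[0,T]$ to $\cA$. By Lemma \ref{lem:shift}, so is $(\eps,\tau)\mapsto P_\eps A(\tau)$. Now (i) follows from Proposition \ref{prop:dirac}.

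Fix $\tau$ and write $A=A(\tau)$. By Lemma \ref{lem:gauge}, the operator
\[ D_{P_\eps(A^g)}-g^{-1}D_{P_\eps A}\,g=c\big(P_\eps(A^g)-(P_\eps A)^g\big) \]
is bounded, and its norm tends to zero. This proves (ii).

Suppose that $D_A$ is invertible. For small $\eps$, the inverses of $D_{P_\eps A}$ are uniformly bounded and $n(P_\eps A)=n(A)$. The segment from $(P_\eps A)^g$ to $P_\eps(A^g)$ then consists of connections with invertible Dirac operator. Hence $n(P_\eps(A^g))=n((P_\eps A)^g)$, and (iii) follows from \eqref{eq:getzler} applied to the smooth form $P_\eps A$.

The moment bound follows from Propositions \ref{prop:bound} and \ref{prop:small}. The last two assertions follow from Proposition \ref{prop:inv} and the local constancy of $n$.
\end{proof}

If $D$ is invertible, then so is $D_{A_0}$ for $A_0=g^{-1}dg$, and $n(A_0)=\int_M\Ch(g)$. Maps $g:M\to SU(2)$ of all degrees exist. This gives the last sentence of part (2) in the introduction.

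\begin{remark}
Let $A$ be admissible and $f\in C^\infty(M)$. The identity $[R(z),f]=-R(z)c(df)R(z)$ passes to the limit from $P_\eps A$, so $[D_A,f]=c(df)$. Thus $(C^\infty(M),L^2,D_\Psi)$ is almost surely a finitely summable spectral triple. Its JLO character is defined, and its components are gauge invariant functions of $\Psi$.
\end{remark}

\section{Spectral Flow}\label{sec:sf}
We first bound the spectral flow without using either term on the right of \eqref{eq:aps}.

\begin{proposition}\label{prop:bound}
There is $m=m(a)$ such that $|n(A)|\lesssim(1+d(A,0))^m$ for all smooth $A$.
\end{proposition}
\begin{proof}
Let $X_u$ and $U_u$ be the operators attached to $uA$, $0\le u\le1$. By \eqref{eq:X}, we can choose $J$, with $2^J$ bounded by a constant times a fixed power of $1+d(A,0)$, such that for all $u$
\[ \|X_u\Pi_{>J}\|_{H^{1/3}\to H^{1/3}}\le\tfrac12,\qquad 8\cdot2^{-J/3}|U_u|<1. \]
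Put $\Pi=\Pi_{>J}$. We claim that $T_u=\Pi D_{uA}\Pi$ is invertible on $\ran\Pi$. It is self-adjoint with compact resolvent, so it suffices to show that it has no kernel.

The operator $X_u$ preserves $\ran\Pi$, and $1+X_u$ is invertible on $H^{1/2}\cap\ran\Pi$. Suppose that $T_u\psi=0$, and put
\[ \phi=(1+X_u)\psi,\qquad\psi'=(1+X_u)^{-1}\sgn(D)\phi. \]
Both $\|\psi\|_{1/3}$ and $\|\psi'\|_{1/3}$ are at most $2\|\phi\|_{1/3}$. By \eqref{eq:fact},
\[ 0=\langle\psi',D_{uA}\psi\rangle=\langle\phi,|D|\phi\rangle+\langle\psi',U_u\psi\rangle. \]
Therefore
\[ \|\phi\|_{1/2}^2\le2\langle\phi,|D|\phi\rangle\le8|U_u|\,\|\phi\|_{1/3}^2\le8\cdot2^{-J/3}|U_u|\,\|\phi\|_{1/2}^2. \]
This forces $\phi=0$, which proves the claim.

Let $r\lesssim2^{3J}$ be the rank of $1-\Pi$, and put $T_u'=T_u\oplus(1-\Pi)D_{uA}(1-\Pi)$. By the claim, $|\sflow(T_u')|\le r$. The difference $D_{uA}-T_u'$ has rank at most $2r$ and vanishes at $u=0$. So $n(A)$ is the sum of $\sflow(T'_u)$ and the spectral flow of the segment from $T_1'$ to $D_A$. By eigenvalue interlacing, the latter is at most $2r$ in absolute value. Hence $|n(A)|\le3r$.
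\end{proof}

\begin{proposition}\label{prop:inv}
Every neighborhood in $\cA$ of a smooth form contains $\Psi$ with positive probability. If $D$ is invertible, then $D_\Psi$ is almost surely invertible.
\end{proposition}
\begin{proof}
Let $E_L$ be the span of $\omega_1,\dots,\omega_L$, and let $O\subset\cA$ be an open neighborhood of a smooth form $A_0$. By Proposition \ref{prop:small}, $\Psi-P_\eps\Psi\to0$ in $\cA$ almost surely. The form $A_0-P_\eps\Psi$ is smooth, so it is a uniform limit of elements of $\bigcup_LE_L$. Lemma \ref{lem:shift} now shows that almost surely
\begin{equation}\label{eq:reach}
\Psi+B\in O\quad\text{for some $L$ and some $B\in E_L$}.
\end{equation}
We may take $B$ with rational coordinates. Hence $\mathbb P(\Psi+B\in O)>0$ for some deterministic smooth $B$. By property (b) of the free field, $\mathbb P(\Psi\in O)>0$.

Now let $D$ be invertible, and let $O$ be the set where $D_A$ is invertible. Let $\Omega_L$ be the event that \eqref{eq:reach} holds for the given $L$. These events cover a set of full measure, and $\Omega_L$ depends only on the coordinates of $\Psi$ beyond the first $L$. Fix those coordinates in $\Omega_L$, and choose the first $L$ so that the resulting admissible form $A$ lies in $O$. For $B\in E_L$, the operator $D_{A+B}=D_A+c(B)$ is invertible exactly when the regularized determinant $\det_4(1+c(B)D_A^{-1})$ is nonzero. This is a real analytic function of $B$ that equals $1$ at $B=0$, so its zero set is Lebesgue null. By Fubini's theorem, $D_\Psi$ is invertible almost surely on $\Omega_L$.
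\end{proof}

\section{Small Scale Limit}\label{sec:small}
For $\theta=(\eps,\tau)\in[0,1]\times[0,T]$, let $\Phi_\theta$ denote either $P_\eps\Psi(\tau)$ or $\Psi(\tau)-P_\eps\Psi(\tau)$. Its covariance operator is $C=\chi^2(1+\Delta)^{-1}$, where $\chi=P_\eps$ or $\chi=1-P_\eps$ respectively. All estimates below are uniform in $\theta$.

\subsection{Technical Lemmas}
For a smooth spinor $\psi$, let $L_\psi$ be the bundle map $\omega\mapsto c(\omega)\psi$, extended complex linearly to complexified forms. Given smooth $\phi,\psi$ and $j\ge1$, put
\[ q=\langle L_\phi\Phi_\theta,K_jL_\psi\Phi_\theta\rangle. \]
If $\phi,\psi\in\ran\Pi_{<j}$, then $q=\langle\phi,W_j(\Phi_\theta)\psi\rangle$.

\begin{lemma}\label{lem:var}
$\|q-\E q\|_{L^2(\mathbb P)}\lesssim2^{-3j/2}\|\phi\|_{C^1}\|\psi\|_{C^1}$.
\end{lemma}
\begin{proof}
The variable $q$ is the quadratic form of $Y=C^{1/2}L_\phi^*K_jL_\psi C^{1/2}$ evaluated on a white noise. Its variance is at most $2\|Y\|_{\mathcal L^2}^2$. Since $C^{1/2}:L^2\to H^1$ is bounded, $\|\Pi_jL_\psi C^{1/2}\|\lesssim2^{-j}\|\psi\|_{C^1}$, and likewise for $\phi$. So $\|Y\|\lesssim2^{-3j}\|\phi\|_{C^1}\|\psi\|_{C^1}$. The rank of $Y$ is $\lesssim2^{3j}$, and the lemma follows.
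\end{proof}

The same bounds give only $\E q=O(1)$, which would be a logarithmic divergence. The next lemma removes it.

\begin{lemma}\label{lem:mean}
$|\E q|\lesssim2^{-j}\|\phi\|_{C^2}\|\psi\|_{C^2}$.
\end{lemma}
\begin{proof}
Normalize $\|\phi\|_{C^2}=\|\psi\|_{C^2}=1$. We have $\E q=\Tr(K_jL_\psi CL_\phi^*)$. The operator $C$ is a combination, with coefficients bounded by $2$, of the operators $(1+\Delta)^{-1}P_t$ for $t\in\{0,\eps,2\eps\}$. So we may assume that $C=(1+\Delta)^{-1}P_t$ with $t\ge0$.

Both $D^2$ and $\Delta$ have scalar principal symbol $|\zeta|^2$. Hence $Z=D^2L_\psi-L_\psi\Delta$ is a first order operator, with $\|Z\|_{H^1\to L^2}\lesssim1$. We have
\begin{align*}
L_\psi(1+\Delta)^{-1}&=(1+D^2)^{-1}L_\psi+(1+D^2)^{-1}Z(1+\Delta)^{-1},\\
L_\psi P_t&=e^{-tD^2}L_\psi+\int_0^te^{-(t-s)D^2}ZP_s\,ds.
\end{align*}
Since $\|L_\phi^*\Pi_j\|_{L^2\to H^{\pm1}}\lesssim2^{\pm j}$, the two error terms satisfy
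\[ \|Z(1+\Delta)^{-1}P_tL_\phi^*\Pi_j\|\lesssim2^{-j} \]
and
\[ \int_0^t\|\Pi_je^{-(t-s)D^2}ZP_sL_\phi^*\Pi_j\|\,ds\lesssim2^j\int_0^te^{-4^{j-1}(t-s)}ds\lesssim2^{-j}. \]
In the trace, each error is multiplied by $K_j(1+D^2)^{-1}$, whose trace norm is $\lesssim1$. It follows that
\[ \E q=\Tr\big(h(D)\Pi_j\,L_\psi L_\phi^*\big)+O(2^{-j}),\qquad h(\lambda)=\frac{e^{-t\lambda^2}}{\lambda(1+\lambda^2)}. \]

Now $L_\psi L_\phi^*$ is a bundle endomorphism of size $\lesssim1$. It remains to bound the Schwartz kernel of $h(D)\Pi_j$ on the diagonal. In dimension three, $S$ has a quaternionic structure that commutes with the Dirac operator. A Hermitian endomorphism of $S_x\cong\mathbb C^2$ that commutes with this structure is scalar. So the kernel at $(x,x)$ is the identity times
\[ \frac12\sum_{2^{j-1}\le|\lambda|<2^j}h(\lambda)|u_\lambda(x)|^2. \]
The function $h$ is odd. On $[2^{j-1},2^j]$ it is positive, decreasing and $\lesssim2^{-3j}$. By \eqref{eq:weyl},
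\[ \sum_{|\lambda|\le\Lambda}\sgn(\lambda)|u_\lambda(x)|^2=O(\Lambda^2). \]
Summation by parts bounds the kernel by a constant times $2^{-3j}2^{2j}=2^{-j}$.
\end{proof}

\subsection{Convergence}
\begin{proposition}\label{prop:small}
For every $p<\infty$,
\[ \Big\|\sup_\theta|W_j(\Phi_\theta)|\Big\|_{L^p(\mathbb P)}\lesssim2^{-j/144}. \]
Consequently, $\theta\mapsto\Phi_\theta$ is almost surely continuous with values in $\cA$, and $\sup_\theta d(\Phi_\theta,0)$ has all moments.
\end{proposition}
\begin{proof}
Put $k=\lfloor j/24\rfloor$ and $w(\theta)=\Pi_{\le k}W_j(\Phi_\theta)\Pi_{\le k}$.

We first estimate the remainder $W_j(\Phi_\theta)-w(\theta)$. Apply Lemma \ref{lem:block} with the exponent $a'=\frac12+\frac1{288}$. It bounds the $L^2$ operator norm of $W_j(\Phi_\theta)$ by a constant times $2^{j/144}\|\Phi_\theta\|_{-a'}^2$. Also $\|\Pi_{>k}\|_{H^{1/3}\to L^2}\le2^{-j/72}$. Hence
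\[ |W_j(\Phi_\theta)-w(\theta)|\lesssim2^{-j/144}\|\Phi_\theta\|_{-a'}^2. \]
By property (a) of the free field, this has the required moments.

Next fix $\theta$. The space $\ran\Pi_{\le k}$ has dimension $\lesssim2^{3k}$, and its unit vectors have $C^2$ norm $\lesssim2^{4k}$ by Sobolev embedding. By Lemmas \ref{lem:var} and \ref{lem:mean} and property (c), each matrix entry of $w(\theta)$ in an orthonormal basis has $L^p$ norm $\lesssim2^{8k-j}$. Passing to the Hilbert--Schmidt norm,
\begin{equation}\label{eq:point}
\big\|\,\|w(\theta)\|\,\big\|_{L^p(\mathbb P)}\lesssim2^{11k-j}\le2^{-j/2}.
\end{equation}

It remains to take the supremum over $\theta$. The eigenfunction expansion gives
\[ \E\|\Phi_\theta-\Phi_{\theta'}\|_{H^{-3}}^2\lesssim|\theta-\theta'|\sum_\nu(1+\mu_\nu)^{-3}\lesssim|\theta-\theta'|. \]
By Kolmogorov's criterion, $\Phi_\theta$ is $\frac14$-H\"older in $H^{-3}$, with a H\"older norm $H$ that has all moments. Unit vectors of $\ran\Pi_{\le k}$ have $C^3$ norm $\lesssim2^{5k}$, so $\|\Pi_j\,c(A)\,\Pi_{\le k}\|\lesssim2^{4j}\|A\|_{H^{-3}}$. Thus
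\[ \|w(\theta)-w(\theta')\|\lesssim2^{8j}H^2|\theta-\theta'|^{1/4}. \]
Take a grid of mesh $2^{-36j}$, which has $\lesssim2^{72j}$ points. Replacing $\theta$ by the nearest grid point changes $w$ by $\lesssim2^{-j}H^2$. For $p\ge288$, \eqref{eq:point} bounds the $L^p$ norm of the maximum over the grid by a constant times $2^{72j/p}2^{-j/2}\le2^{-j/4}$. This proves the estimate.

In particular, $\sum_j\sup_\theta|W_j(\Phi_\theta)|$ is almost surely finite and has all moments. The map $\theta\mapsto\Phi_\theta$ is continuous in $\cC^{-a}$, and each $W_j$ is continuous on $\cC^{-a}$. Continuity in $\cA$ follows by dominated convergence.
\end{proof}

\section{The Eta Invariant}\label{sec:eta}
We now prove parts (3) and (4) of the theorem in the introduction. Let $(e_\nu)$ be a real orthonormal basis of the scalar coexact $1$-forms, with ${*d}e_\nu=\kappa_\nu e_\nu$. Then $\Delta e_\nu=\kappa_\nu^2e_\nu$. Subtracting the Weyl law for functions from the one for $1$-forms gives
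\begin{equation}\label{eq:curl}
\#\{\nu:|\kappa_\nu|\le\Lambda\}\sim\frac{\vol(M)}{3\pi^2}\Lambda^3.
\end{equation}
Let $(Y_\alpha)$ be an orthonormal basis of $\fg$. The components of $\Psi$ along the $Y_\alpha$ are independent. The coefficients $\tr(Y_\alpha[Y_\beta,Y_\gamma])$ are totally antisymmetric. So the expressions $\tr(A^3)$ and $\tr(B\wedge A\wedge A)$ contain only products of distinct components of $A$. Finally, Gaussian heat kernel bounds show that the covariance kernel of $P_\eps\Psi$ satisfies
\begin{equation}\label{eq:kernel}
|C_\eps(x,y)|\lesssim\big(\textup{dist}(x,y)+\eps^{1/2}\big)^{-1}.
\end{equation}

\begin{proposition}
The variable $\eps^{1/4}\big(\xi(D_{P_\eps\Psi})-\E\,\xi(D_{P_\eps\Psi})\big)$ converges in law to a centered Gaussian of variance $\dim G\cdot\vol(M)/(128\,\pi^{11/2})$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:main}, $n(P_\eps\Psi)$ is bounded in $L^2(\mathbb P)$. In view of \eqref{eq:aps}, it suffices to prove the statement for $\CS(P_\eps\Psi)$. By \eqref{eq:kernel}, the cubic term has variance $\lesssim\iint|C_\eps|^3\lesssim\log(2/\eps)$, so it is negligible. The quadratic term is
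\[ -\frac1{8\pi^2}\sum_{\nu,\alpha}\frac{\kappa_\nu e^{-2\eps\kappa_\nu^2}}{1+\kappa_\nu^2}\,Z_{\nu\alpha}^2, \]
with independent standard Gaussians $Z_{\nu\alpha}$. By \eqref{eq:curl}, its variance is asymptotic to
\[ \frac{2\dim G}{64\pi^4}\cdot\frac{\vol(M)}{\pi^2}\int_0^\infty e^{-4\eps\kappa^2}d\kappa=\frac{\dim G\cdot\vol(M)}{128\,\pi^{11/2}}\,\eps^{-1/2}. \]
The coefficients are uniformly bounded, so Lindeberg's theorem applies.
\end{proof}

\begin{proposition}
Assume that $D$ is invertible. For smooth $B$, the difference $\xi(D_{P_\eps\Psi+B})-\xi(D_{P_\eps\Psi})$ converges in probability to a limit $\rho(B,\Psi)$. No measurable $F:\cC^{-a}\to U(1)$ satisfies $F(\Psi+B)=e^{2\pi i\rho(B,\Psi)}F(\Psi)$ almost surely for each smooth $B$.
\end{proposition}
\begin{proof}
For smooth $A$,
\[ \CS(A+B)-\CS(A)=\CS(B)+\frac1{4\pi^2}\int_M\tr\big(A\wedge dB+A\wedge B\wedge B+B\wedge A\wedge A\big). \]
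Take $A=P_\eps\Psi$. The terms linear in $A$ converge. The last term converges in $L^2(\mathbb P)$, by \eqref{eq:kernel} and dominated convergence, since $\textup{dist}^{-2}$ is integrable. Call the limit of the whole expression $\Theta(B,\Psi)$. By Proposition \ref{prop:inv} and property (b), both $D_\Psi$ and $D_{\Psi+B}$ are almost surely invertible. Hence \eqref{eq:aps} gives convergence to
\[ \rho(B,\Psi)=n(\Psi+B)-n(\Psi)-\Theta(B,\Psi). \]

Suppose that $F$ exists. Write $\Psi=\sum_\nu x_\nu e_\nu Y_1+\Psi^\perp$. The $x_\nu$ are independent centered Gaussians of variance $s_\nu^2=(1+\kappa_\nu^2)^{-1}$, and they are independent of $\Psi^\perp$. For $B=\sum_{\nu\le L}y_\nu e_\nu Y_1$ we have $B\wedge B=0$. Moreover, $\tr(B\wedge A\wedge A)$ does not involve the $Y_1$-component of $A$. Therefore
\[ \Theta(B,\Psi)=-\frac1{8\pi^2}\sum_{\nu\le L}\kappa_\nu\big((x_\nu+y_\nu)^2-x_\nu^2\big)+\sum_{\nu\le L}y_\nu\ell_\nu, \]
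where each $\ell_\nu$ is a function of $\Psi^\perp$. The functional equation and Fubini's theorem now give
\[ F(\Psi)=F_L\cdot\exp\sum_{\nu\le L}\Big(\frac{i\kappa_\nu}{4\pi}x_\nu^2-2\pi i\,\ell_\nu x_\nu\Big), \]
where $|F_L|=1$ and $F_L$ does not depend on $x_1,\dots,x_L$.

For a centered Gaussian $x$ of variance $s^2$ and real $\alpha,\beta$, one has $|\E e^{i\alpha x^2+i\beta x}|\le(1+4\alpha^2s^4)^{-1/4}$. Integrating first over $x_{L_0+1},\dots,x_L$, we obtain
\[ \big|\E[F(\Psi)\mid\Psi^\perp,x_1,\dots,x_{L_0}]\big|\le\prod_{L_0<\nu\le L}\Big(1+\frac{\kappa_\nu^2s_\nu^4}{4\pi^2}\Big)^{-1/4}. \]
By \eqref{eq:curl}, $\sum_\nu\kappa_\nu^2s_\nu^4=\infty$, so the product tends to zero as $L\to\infty$. The conditional expectation thus vanishes for every $L_0$. By martingale convergence $F(\Psi)=0$ almost surely, which contradicts $|F|=1$.
\end{proof}

\end{document}
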